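# Failure of the Benjamini–Hochberg Procedure for Two-Sided Gaussian Tests: Fifty Tests, One Signal, and a Sharp Eigenvalue Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg (BH) procedure is routinely applied to correlated two-sided Gaussian tests, but it was recently shown that its false discovery rate (FDR) can exceed the nominal level. The known counterexamples let the numbers of tests and of signals tend to infinity under strong correlation. They leave open whether BH is safe with few tests, few signals or weak correlation. This paper proves that 50 tests, only one of which is a signal, suffice for failure at every sufficiently small level. One signal also suffices at every level $q\in(0,1)$, with correlations that tend to zero. Within a class of weakly dependent models we locate the boundary exactly. With many tests and at least one signal, BH controls the FDR if the largest eigenvalue of the null correlation matrix stays below an explicit constant $\lambda^*(q)$, and it can fail above that constant. We have $\lambda^*(0.05)\approx6.04$ and $\inf_q\lambda^*(q)=\sqrt{2\pi e}/\log2\approx5.96$. The proofs need no computer verification.

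## 1 Introduction

Controlling the FDR is a standard way to report many tests at once. In a genetic study, for example, each variant supplies a $p$-value, and the investigator wants a list in which the expected share of false findings is at most $q$. The procedure of Benjamini and Hochberg (1995) achieves this under independence and under positive regression dependence (Benjamini and Yekutieli, 2001).

In practice the statistics are usually correlated and the directions of the effects are unknown. The basic model is

$$
Z=\mu+X,\qquad X\sim N(0,\Sigma),\qquad P_i=2\bar\Phi(|Z_i|),\quad i=1,\dots,K, \tag{1}
$$

where $\Sigma=(\rho_{ij})$ is a correlation matrix and $\bar\Phi=1-\Phi$ is the standard normal tail. Test $i$ is a *null* if $\mu_i=0$ and a *signal* otherwise. Positive regression dependence generally fails in (1). Nevertheless, BH was long believed to be valid there (Reiner-Benaim, 2007; Benjamini, 2010).

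Dobriban (2026) disproved this belief for sufficiently large $K$. Lei (2026) showed that the FDR can be of order at least $q\sqrt{\log(1/q)}$. Both constructions use growing blocks of signals and a strong common factor. Lyu and Wang (2026) have an example with eight tests, but its $p$-values are one-sided and its two alternatives are not Gaussian mean shifts. On the positive side, Ghosh and Sarkar (2026) give covariance-dependent bounds on the FDR. When there are no signals, X. Zhang (2026) proves validity for each fixed $K$ at small levels.

This leaves two questions.

1. Does failure in model (1) require a very large study? To our knowledge, no counterexample with a specified number of tests has been proved.
2. Is BH safe when signals are rare and correlations are weak, and if so, how weak must they be?

Theorem 1 answers the first question: 50 tests and one signal suffice. Theorem 2 answers the second, with a sharp constant, in the class of weakly dependent models defined in Section 3.2.

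A signal that weakens as a null becomes more extreme raises that null's contribution to the FDR. This effect is known for a single null (Reiner-Benaim, 2007; Lyu and Wang, 2026). We show that one signal can act in this way on many nulls at once. The total gain can then exceed the allowance $q/K$ that the signal frees up.

Two strategies are used. For small studies, we bound the false discovery proportion from below by terms involving at most two nulls. For large studies, we reduce the FDR to a Gaussian quadratic form, with error $o(1/K)$, and bound that form by a sharp inequality.

Section 2 introduces the notation. Section 3 develops the calculation methods, and Section 4 proves the two theorems. Limitations are discussed in Section 5.

## 2 The BH procedure

Let $\mathcal H_0$ be the set of nulls, let $\ell$ be the number of signals, and put $h=q/K$. BH computes

$$
R=\max\{0\le k\le K:\ \#\{j:P_j\le kh\}\ge k\}
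$$

and rejects the $R$ tests with $P_j\le Rh$. The false discovery proportion (FDP) is the number of rejected nulls divided by $\max(R,1)$. Its expectation is the FDR. Thus BH fails exactly when $\mathrm{FDR}/h>K$.

Let $R_i$ be the value of $R$ when $P_i$ is replaced by 0. Test $i$ is rejected if and only if $P_i\le hR_i$, and in that case $R=R_i$. This gives the usual leave-one-out formula (see Benjamini and Yekutieli, 2001):

$$
\mathrm{FDR}=\sum_{i\in\mathcal H_0}\mathrm E\,\frac{1\{P_i\le hR_i\}}{R_i}. \tag{2}
$$

Write $c(t)=\bar\Phi^{-1}(t/2)$ and $c=c(h)$, so that $c^2\le2\log(1/h)$. Let $\phi$ be the standard normal density and $\kappa=\phi/\bar\Phi$. We use the standard Mills ratio facts

$$
x\le\kappa(x)\le x+\min(1,1/x)\quad(x>0),\qquad \lim_{x\to\infty}x\{\kappa(x)-x\}=1. \tag{3}
$$

They have two consequences for fixed $k$ as $h\to0$. First, $c\{c-c(kh)\}\to\log k$. Second, for a null $i$ conditioned on $P_i\le kh$,

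$$
c(|X_i|-c)\ \text{ converges in law to }\ \mathcal E-\log k, \tag{4}
$$

where $\mathcal E$ is standard exponential.

## 3 FDR calculation methods

### 3.1 Pairwise lower bound

Suppose that test $K$ is the only signal. For each null put $u_i=P_i/h$ and

$$
f_i=\begin{cases}\tfrac12\,1\{u_i\le2\},&P_K\le2h,\\ 1\{u_i\le1\},&P_K>2h.\end{cases}
$$

Set $w_k=1/\{k(k-2)\}$ for $3\le k\le K$ and $w_{K+1}=0$. Define

$$
w(u)=\sum_{k=3}^K(w_k-w_{k+1})1\{u\le k\}.
$$

**Lemma 1.** *With all sums taken over nulls,*

$$
\mathrm{FDP}\ge\sum_if_i-\frac12\sum_{i<j}\big(1\{u_i,u_j\le1\}+1\{u_i,u_j\le2\}\big)-\sum_{i\ne j}1\{u_i\le1\}w(u_j). \tag{5}
$$

*Proof.* Let $m=\#\{i:f_i>0\}$. If $m=0$, the right side is nonpositive. Assume $m\ge1$, and note that $m-\binom m2\le1$.

If $P_K\le2h$, then $R\ge2$ and the $m$ nulls are rejected. Hence $\mathrm{FDP}\ge1/2$. The right side of (5) is at most $\{m-\binom m2\}/2\le1/2$.

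If $P_K>2h$, the $m$ nulls are again rejected. The first two terms of (5) total at most $m-\binom m2\le1$. This proves (5) when the signal is not rejected, since then $\mathrm{FDP}=1$.

If the signal is rejected in this second case, then $R\ge3$ and $\mathrm{FDP}=1-1/R$. Fix a null $i$ with $u_i\le1$. Each of the other $R-2$ rejected nulls has $w(u_j)\ge w_R$. So the last sum is at least $1/R$. ∎

Note that (5) holds for every realization and needs no distributional assumption.

### 3.2 Calculating conditional rejection probabilities

For the rest of Section 3, fix $q\in(0,1)$ and consider a sequence of models (1) with $K\to\infty$. Write $X_i=\langle e_i,G\rangle$, where the $e_i$ are unit vectors and $G$ is standard Gaussian.

Let $b_i$ be the projection of $e_i$ on the span of $\{e_j:j\ne i\}$. Then $r_i=|b_i|$ is the multiple correlation of $X_i$ with the other statistics. Let $\lambda_K$ be the largest eigenvalue of the correlation matrix of the nulls. It equals the operator norm of $\sum_{i\in\mathcal H_0}e_ie_i'$.

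We call the sequence *weakly dependent* if

$$
\max_{i\in\mathcal H_0}r_i=o(1/\log K),\qquad \sum_{i\in\mathcal H_0}r_i^2=O(1),\qquad \lambda_K=O(1). \tag{W}
$$

Condition (W) places no restriction on the number of signals, their means or their mutual correlations. It holds, for example, in factor models with a fixed number of factors, independent residuals and null loadings $O(K^{-1/2})$. Below, $K$ is large and the constants $C$ do not depend on $K$ or $\ell$.

The calculation uses Mehler's formula. Related expansions are used for exceedance counts by Efron (2007) and Schwartzman and Lin (2011), and for covariances of transformed $p$-values by H. Zhang and Wu (2020).

Let $H_m$ be the monic Hermite polynomials. For standard normal $\xi$, put

$$
\eta_m(t)=\mathrm E\big[H_m(\xi)\,\big|\,|\xi|\ge c(t)\big].
$$

This vanishes for odd $m$ and equals $H_{m-1}(c(t))\,\kappa(c(t))$ for even $m\ge2$. The identity $H_m(x)=\mathrm E(x+\mathrm i\xi)^m$ and Minkowski's inequality give $|H_m(x)|\le(|x|+\sqrt m)^m$. Together with (3) and $m!\ge(m/e)^m$, this yields

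$$
\sup_{h\le t\le q}\frac{|\eta_m(t)|}{\sqrt{m!}}\le A^m,\qquad A=\sqrt e\,(c+1)=O(\sqrt{\log K}). \tag{6}
$$

**Lemma 2.** *Assume (W), and put $Q_i=\langle b_i,G\rangle^2-r_i^2$. Then*

$$
\mathrm{FDR}/h=K-\ell-\sum_{i\in\mathcal H_0}\mathrm E[Q_i\,\psi_K(R_i)]+o(1).
$$

*Here $\psi_K$ is deterministic, $0\le\psi_K(k)\le\log k$, and $\psi_K(k)\to\log k$ for each fixed $k$.*

*Proof.* A null with $r_i=0$ contributes exactly $h$ to (2). Otherwise put $y_i=\langle b_i,G\rangle/r_i$. This is a standard normal function of the other statistics. Given those statistics, $X_i\sim N(r_iy_i,1-r_i^2)$. Mehler's formula therefore gives

$$
\frac{\mathbb P(P_i\le t\mid Z_j,\ j\ne i)}{t}=1+Q_i\psi(t)+\sum_{m\ge4}\frac{r_i^mH_m(y_i)\eta_m(t)}{m!},
$$

where $\psi(t)=c(t)\kappa(c(t))/2$.

By (6) and $\mathrm E|H_m(y_i)|\le\sqrt{m!}$, the expected supremum of the absolute value of the last sum, over $t\in[h,q]$, is at most

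$$
\sum_{m\ge4}(r_iA)^m=O(r_i^4\log^2K).
$$

These errors sum to $o(1)$ under (W). Take $t=hR_i$ and use (2). Since $\mathrm EQ_i=0$, the expansion follows with $\psi_K(k)=\psi(h)-\psi(kh)$.

Finally, the identity $\kappa'(x)=\kappa(x)\{\kappa(x)-x\}$ gives

$$
-t\psi'(t)=\tfrac12\big[1+x\{\kappa(x)-x\}\big],\qquad x=c(t).
$$

By (3), this lies in $[1/2,1]$ and tends to 1 as $t\to0$. The properties of $\psi_K$ follow by integration. ∎

All the counts $R_i$ are bounded above by

$$
R^*=\max\{1\le k\le K:\ 1+\#\{j:P_j\le kh\}\ge k\}.
$$

Moreover, $R_i=R^*$ whenever $P_i>hR^*$.

**Lemma 3.** *Under (W), $\mathbb P(R^*\ge x)\le C(\ell+1)/x$ for $x\ge1$. In particular, $\|\log R^*\|_4\le C\log(\ell+2)$.*

*Proof.* For distinct nulls, $\rho_{ij}=\langle b_i,e_j\rangle$. Hence $|\rho_{ij}|\le r_i$, and summing over nulls gives

$$
\sum_{i\ne j}\rho_{ij}^2\le\lambda_K\sum_ir_i^2=O(1).
$$

For $t\in[h,q]$, Mehler's formula and (6) give

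$$
\operatorname{Cov}(1\{P_i\le t\},1\{P_j\le t\})=t^2\sum_{m\ge2}\frac{\rho_{ij}^m\eta_m(t)^2}{m!}=O(t^2\rho_{ij}^2\log^2K).
$$

So, for $k\le K$, the count $S_k=\#\{i\in\mathcal H_0:P_i\le kh\}$ has mean at most $qk$ and variance at most $Ck$.

Choose $\zeta>1$ with $q\zeta<1$, and let $a\ge2(\ell+1)/(1-q\zeta)$. If $R^*\in[a,\zeta a]$, then $S_{\min(\lfloor\zeta a\rfloor,K)}\ge a-\ell-1$. This exceeds the mean by at least $(1-q\zeta)a/2$, so it has probability at most $C/a$ by Chebyshev's inequality.

Summing over $a=x,\zeta x,\zeta^2x,\dots$ proves the claim for $x\ge2(\ell+1)/(1-q\zeta)$. For smaller $x$ it is trivial after enlarging $C$. ∎

### 3.3 Poisson approximation

Let $\Pi$ be a Poisson process of rate $q$. If $s\ge1$ of the $p$-values are zero and the rest are independent uniforms, the limiting number of rejections is

$$
W_s=\max\{k\in\mathbb N:\ s+\Pi(k)\ge k\}.
$$

Limits of this kind are studied by Finner and Roters (2002). The event $W_s=k$ says that $\Pi(k)=k-s$ and that $\Pi(k+j)-\Pi(k)<j$ for all integers $j\ge1$. The second condition has probability $1-q$ by the ballot theorem (Takács, 1967). Therefore

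$$
\mathbb P(W_s=k)=(1-q)e^{-qk}\frac{(qk)^{k-s}}{(k-s)!},\qquad k\ge s. \tag{7}
$$

Put $g(s)=\mathrm E\log W_s$, and define

$$
\Delta(q)=g(2)-g(1)=(1-q)\sum_{k\ge2}\frac{e^{-qk}(qk)^{k-2}(k-1-qk)}{(k-1)!}\log k,
$$

$$
\lambda^*(q)=\frac1{\phi(1)\Delta(q)}=\frac{\sqrt{2\pi e}}{\Delta(q)}. \tag{8}
$$

**Lemma 4.** *For all $s\ge1$, $\ 0<g(s+1)-g(s)\le\Delta(q)\le\log2$.*

*Proof.* The walk $k-\Pi(k)$ rises by at most one per step and has drift $1-q$. Its hitting time $T$ of level 1 therefore has mean $1/(1-q)$.

By the strong Markov property, $W_{s+1}$ has the law of $T+W_s$ with independent summands. Thus

$$
g(s+1)-g(s)=\mathrm E\log(1+T/W_s).
$$

This is positive. It is nonincreasing in $s$ because $W_s$ is nondecreasing in $s$.

By (7), $\mathrm E(1/W_1)=1-q$, since the Borel probabilities $e^{-qk}(qk)^{k-1}/k!$ sum to one. Jensen's inequality now gives $\Delta(q)\le\log2$. ∎

The series for $\Delta$ gives $\Delta(0.05)\approx0.6844$, and $\Delta(q)\to\log2$ as $q\to0$.

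### 3.4 Quadratic approximation

Changing the sign of a statistic does not change its $p$-value. We may therefore assume that every signal has $\mu_j>0$.

Let $\mathcal S$ be the span of the vectors $e_j$ of the signals, and let $\pi_V$ denote orthogonal projection on a subspace $V$. Define

$$
N=\#\{j\notin\mathcal H_0:X_j>c-\mu_j\},\qquad M_{\mathcal S}=\sum_{i\in\mathcal H_0}(\pi_{\mathcal S}e_i)(\pi_{\mathcal S}e_i)'.
$$

Note that $\|M_{\mathcal S}\|_{\rm op}\le\lambda_K$.

**Proposition 1.** *Under (W), with $\ell$ fixed,*

$$
\mathrm{FDR}/h=K-\ell+\mathrm E\big[(\operatorname{tr}M_{\mathcal S}-G'M_{\mathcal S}G)\,g(1+N)\big]+o(1). \tag{9}
$$

*Proof. Step 1: a common rejection count.* For every $x\ge1$, Lemma 3 gives $\mathbb P(R_i\ne R^*)\le hx+C/x$. So this probability tends to zero uniformly in $i$. By the fourth-moment bound of Lemma 3,

$$
\max_{i\in\mathcal H_0}\|\psi_K(R_i)-\psi_K(R^*)\|_2\to0.
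$$

Put $M=\sum_{i\in\mathcal H_0}b_ib_i'$ and $Q=G'MG-\operatorname{tr}M$. Since $\sum_i\|Q_i\|_2=\sqrt2\operatorname{tr}M=O(1)$, Lemma 2 becomes

$$
\mathrm{FDR}/h=K-\ell-\mathrm E[Q\,\psi_K(R^*)]+o(1). \tag{10}
$$

*Step 2: conditioning on a few directions.* Put $D=\psi_K(R^*)-g(1+N)$, which is bounded in $L^4$. We claim that, for any subspaces $V=V_K\supset\mathcal S$ of bounded dimension,

$$
\|\mathrm E(D\mid\pi_VG)\|_2\to0. \tag{11}
$$

This is a conditional version of the classical Poisson limit for Gaussian exceedances (cf. Berman, 1964).

Fix an integer $k_0>\ell$. We have $c\to\infty$ and $c-c(k_0h)\to0$, and each $X_j$ has a bounded density. So, with probability tending to one, exactly $N$ signals have $P_j\le kh$, for every $1\le k\le k_0$.

Next, $\sum_{i\in\mathcal H_0}|\pi_Ve_i|^2\le\lambda_K\dim V$. Thus only $O(\sqrt K)$ nulls have $|\pi_Ve_i|>K^{-1/4}$. With probability tending to one, none of them has $P_i\le k_0h$, and we discard them.

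Condition on $\pi_VG$, on the event $|\pi_VG|\le K^{1/8}$, whose probability tends to one. For fixed $m$, any $m$ retained nulls have conditional mean $O(K^{-1/8})$ and conditional covariance $I+o(1/\log K)$, uniformly in the choice of nulls. For any fixed $B$, their density on the ball of radius $B\sqrt{\log K}$ is therefore $1+o(1)$ times the standard Gaussian density. For large $B$, both laws put mass $o(K^{-m})$ outside this ball.

It follows that the numbers of retained null $p$-values in the intervals $((k-1)h,kh]$, $k\le k_0$, have joint factorial moments converging to those of independent Poisson$(q)$ variables. Hence these counts converge in conditional law, uniformly on the conditioning event.

Restrict the maxima defining $R^*$ and $W_s$ to $k\le k_0$. The preceding paragraphs, together with $\psi_K(k)\to\log k$, prove (11) for the restricted variables. By Lemma 3 and (7), the $L^2$ errors caused by this restriction tend to zero as $k_0\to\infty$, uniformly in large $K$. This proves (11).

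*Step 3: reducing the quadratic form.* Fix $\varepsilon>0$. Let $V$ be spanned by $\mathcal S$ and the eigenvectors of $M$ with eigenvalue above $\varepsilon$. Its dimension is at most $\ell+\operatorname{tr}M/\varepsilon$.

The variable $Q_V=\mathrm E(Q\mid\pi_VG)$ is the centered quadratic form with matrix $\pi_VM\pi_V$. In terms of the Frobenius norm,

$$
\|Q-Q_V\|_2^2=2\|M-\pi_VM\pi_V\|_F^2\le2\varepsilon\operatorname{tr}M.
$$

By (11), $\mathrm E(Q_VD)\to0$. Hence $\limsup|\mathrm E(QD)|\le C\sqrt\varepsilon$ for every $\varepsilon$, and so $\mathrm E(QD)\to0$.

We may thus replace $\psi_K(R^*)$ by $g(1+N)$ in (10). Since $N$ is a function of $\pi_{\mathcal S}G$, we may also replace $M$ by $\pi_{\mathcal S}M\pi_{\mathcal S}$. This matrix equals $M_{\mathcal S}$, because $e_i-b_i$ is orthogonal to $\mathcal S$ for every null $i$. ∎

### 3.5 Bounding the effect of the signals

The next inequality shows that several signals cannot gain more per signal than a single one can.

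**Lemma 5.** *Let $N=\sum_{j=1}^\ell1\{\langle e_j,G\rangle>\theta_j\}$, for arbitrary unit vectors $e_j$ and real numbers $\theta_j$. For every symmetric matrix $M$,*

$$
\mathrm E[(\operatorname{tr}M-G'MG)\,g(1+N)]\le\frac{\ell\,\|M\|_{\rm op}}{\lambda^*(q)}.
$$

*Proof.* Let $\chi$ be a smooth distribution function with compactly supported density. Given $G$, let $B_j$ be independent Bernoulli variables with means $\chi(\langle e_j,G\rangle-\theta_j)$. Put $f(G)=\mathrm E[g(1+\sum_jB_j)\mid G]$.

This function is multilinear in the Bernoulli means. Lemma 4 therefore gives

$$
\nabla f=\sum_j\chi'(\langle e_j,G\rangle-\theta_j)\,D_j(G)\,e_j,\qquad 0\le D_j\le\Delta=\Delta(q).
$$

Put $v_j(y)=\mathrm E[G\,D_j(G)\mid\langle e_j,G\rangle=y]$. Gaussian integration by parts yields

$$
\mathrm E[(\operatorname{tr}M-G'MG)f]=-\sum_j\int\chi'(y-\theta_j)\,\phi(y)\,\langle Me_j,v_j(y)\rangle\,dy. \tag{12}
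$$

Fix $j$ and $y$, and let $s\in[0,1]$ be the conditional mean of $D_j/\Delta$. The component of $v_j(y)$ along $e_j$ is $\Delta sy$. By Bessel's inequality, the squared norm of its orthogonal component is at most the conditional variance of $D_j$, which is at most $\Delta^2s(1-s)$. With $x=y^2$, we obtain

$$
\frac{\phi(y)^2|v_j(y)|^2}{\phi(1)^2\Delta^2}\le e^{1-x}\{xs^2+s(1-s)\}.
$$

The right side is at most 1:

- If $s\le1/2$, it is largest at $x=0$, where it is at most $e/4$.
- If $s>1/2$, it is largest at $x=2-1/s$, where it equals $s^2e^{1/s-1}$. This increases on $[1/2,1]$ to the value 1.

Hence (12) is at most $\ell\,\|M\|_{\rm op}\,\phi(1)\Delta$. Let $\chi$ tend to the unit step at zero and apply dominated convergence. ∎

## 4 FDR control under the Gaussian model

### 4.1 Fifty tests and one signal

**Theorem 1.** *For every $K\ge50$ there are models (1), indexed by $q$, with exactly one signal and a positive definite $\Sigma$ with nonnegative entries, such that*

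$$
\liminf_{q\to0}\frac{\mathrm{FDR}}q\ge1+\frac{0.03}K.
$$

*In particular, BH fails with 50 tests at every sufficiently small level.*

*Proof.* Take $q$ small enough that $c>6$. Put

$$
\sigma=6/c,\qquad r=\sqrt{1-\sigma^2},\qquad v_0=1-\tfrac12\log2.
$$

Correlations that approach one at this rate are those of Hüsler and Reiss (1989). Let $Y,\xi_1,\dots,\xi_{K-1}$ be independent standard normals, and set

$$
Z_i=rY+\sigma\xi_i\quad(i\le49),\qquad Z_i=\xi_i\quad(50\le i<K),
$$

$$
Z_K=c(2h)+r(c+v_0/c)+Y.
$$

The covariance matrix is positive definite with nonnegative entries. We take expectations in (5).

*Single terms.* By the definition of $f_i$,

$$
\mathrm Ef_i/h=1+\mathbb P(P_K\le2h\mid P_i\le2h)-\mathbb P(P_K\le2h\mid P_i\le h).
$$

This equals 1 for $i\ge50$. For $i\le49$, write $Y=rZ_i+\sigma\xi$, where $\xi$ is standard normal and independent of $Z_i$. Condition on $P_i\le kh$, with $k\in\{1,2\}$. The two signs of $Z_i$ are equally likely.

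If $Z_i>0$, then $P_K\le2h$ with probability tending to one. If $Z_i<0$, then

$$
c\{Z_K-c(2h)\}=r\{v_0-c(|Z_i|-c)\}+6\xi.
$$

By (4), the probability of $Z_K\ge c(2h)$ tends in this case to $\mathrm E\,\Phi((v_0-\mathcal E+\log k)/6)$. The probability of $Z_K\le-c(2h)$ tends to zero.

Let $U$ be uniform on $[0,1]$ and independent of $\mathcal E$. Subtracting the limits for $k=2$ and $k=1$ gives

$$
\lim_{q\to0}(\mathrm Ef_i/h-1)=\frac{\log2}{12}\,\mathrm E\,\phi\Big(\frac{v_0-\mathcal E+U\log2}6\Big).
$$

The numerator inside $\phi$ has mean zero and variance $1+(\log2)^2/12<1.041$. By Jensen's inequality, the limit is at least

$$
\frac{\log2}{12\sqrt{2\pi}}\,e^{-1.041/72}>0.0227. \tag{13}
$$

*Pair terms.* A pair containing an index $i\ge50$ is independent and contributes $O(h^2)$. For the other pairs, put $J(t)=\mathbb P(P_1\le t,P_2\le t)$ and

$$
a=\sqrt{(1-r^2)/(1+r^2)}\ge\sigma/\sqrt2.
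$$

Splitting according to which statistic is smaller gives, for $x>0$,

$$
\mathbb P(Z_1>x,Z_2>x)=2\int_x^\infty\phi(z)\bar\Phi(az)\,dz\le2\bar\Phi(x)\bar\Phi(ax).
$$

Positive correlation also gives $\mathbb P(Z_1>x,Z_2<-x)\le\bar\Phi(x)^2$. Therefore $J(t)\le2t\,\bar\Phi(a\,c(t))+t^2/2$. For each $k\le K$, it follows that

$$
\limsup_{q\to0}J(kh)/h\le k\beta,\qquad \beta=2\bar\Phi(3\sqrt2)\le\frac{e^{-9}}{3\sqrt\pi}<2.33\times10^{-5}.
$$

Given $Y$, the variables $P_1$ and $P_2$ are independent and identically distributed. The Cauchy–Schwarz inequality thus gives

$$
\mathbb P(P_1\le h,P_2\le kh)\le\sqrt{J(h)J(kh)}.
$$

Since $\sum_{k\ge4}1/\{k(k-2)\}=5/12$, summation by parts gives

$$
\sum_{k=3}^K(w_k-w_{k+1})\sqrt k\le\frac{\sqrt3}3+(2-\sqrt3)\frac5{12}<0.7.
$$

So each unordered pair subtracts at most

$$
\{\tfrac12(1+2)+2(0.7)\}\beta h+o(h)=2.9\,\beta h+o(h)
$$

from the expectation of (5). There are $\binom{49}2=1176$ such pairs, and $1176\times2.9\,\beta<0.08$.

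Combining this with (13),

$$
\liminf_{q\to0}\mathrm{FDR}/h\ge K-1+49(0.0227)-0.08>K+0.03.\qquad∎
$$

### 4.2 The eigenvalue threshold

The example above uses strong correlations and small levels. Neither is needed when more tests are allowed.

**Theorem 2.** *Fix $q\in(0,1)$, and let $\lambda^*(q)$ be given by (8).*

*(a) Consider any weakly dependent sequence of models with at least one signal and $\limsup\lambda_K<\lambda^*(q)$. Then $\mathrm{FDR}<q$ for all large $K$.*

*(b) For every $\lambda>\lambda^*(q)$ there is a weakly dependent sequence with $\lambda_K=\lambda$ and exactly one signal such that $\mathrm{FDR}>q$ for all large $K$. All its correlations are positive and $O(K^{-1/2})$, and the eigenvalues of $\Sigma$ are bounded away from zero and infinity.*

*Proof.* (a) Lemmas 2 and 3 and the Cauchy–Schwarz inequality give

$$
\mathrm{FDR}/h\le K-\ell+C\log(\ell+2)+o(1).
$$

Suppose that $\mathrm{FDR}\ge q$ along a subsequence. Then $\ell$ is bounded along it, and we may pass to a further subsequence on which $\ell$ is constant. Proposition 1 and Lemma 5 give

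$$
\mathrm{FDR}/h\le K-\ell\{1-\lambda_K/\lambda^*(q)\}+o(1).
$$

This is less than $K$ for large $K$, a contradiction.

(b) Lemma 4 implies $\lambda>1$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)\lambda>\lambda^*(q)$. Put $n=K-1$, and let the nulls $X_1,\dots,X_n$ have common correlation $\rho=(\lambda-1)/(n-1)$. Then $\lambda_K=\lambda$. With $\xi$ an independent standard normal, set

$$
X_K=\sqrt{\frac{1-\varepsilon}{n\lambda}}\sum_{i=1}^nX_i+\sqrt\varepsilon\,\xi,\qquad \mu_K=c+1.
$$

Then $\rho_{iK}=\sqrt{(1-\varepsilon)\lambda/n}$. The eigenvalues of $\Sigma$ are $1-\rho$ and those of

$$
\begin{pmatrix}\lambda&\sqrt{(1-\varepsilon)\lambda}\\ \sqrt{(1-\varepsilon)\lambda}&1\end{pmatrix}.
$$

This matrix has determinant $\varepsilon\lambda>0$, so the eigenvalues are bounded as claimed. For each null,

$$
r_i^2\le\lambda_{\min}(\Sigma)^{-1}\sum_{j\ne i}\rho_{ij}^2=O(1/K),
$$

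so (W) holds.

In (9) we now have $M_{\mathcal S}=(1-\varepsilon)\lambda\,e_Ke_K'$ and $N=1\{X_K>-1\}$. Since $\mathrm E[(1-X_K^2)1\{X_K>-1\}]=\phi(1)$,

$$
\mathrm{FDR}=q+\frac qK\Big\{\frac{(1-\varepsilon)\lambda}{\lambda^*(q)}-1+o(1)\Big\}.
$$

This exceeds $q$ for large $K$. ∎

By Lemma 4 and the limit of $\Delta(q)$ at zero, $\sqrt{2\pi e}/\log2\approx5.96$ is the largest constant that can replace $\lambda^*(q)$ in part (a) at all levels.

At $q=0.05$, the construction in part (b) applies with $\lambda=7$. A null correlation of about $6/K$ and one suitably correlated signal then break FDR control for all large $K$.

## 5 Discussion

The mechanism is the same in both theorems. Each signal lowers the independence value of the FDR by $q/K$. Its correlation with the nulls recovers a small amount from each of them, and these amounts add up. Under weak dependence, Lemma 5 limits the recovery to $\{\lambda_K/\lambda^*(q)\}\,q/K$ per signal, to first order. A single signal can come arbitrarily close to this limit.

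Several limitations remain.

- **The exact minimum number of tests is not determined.** Two tests never suffice. With one signal the bound of Benjamini and Yekutieli (2001) gives $3q/4$, and the case without signals is covered by Samuel-Cahn (1996). So the minimum lies between 3 and 50.
- **The violations are small.** They rule out exact guarantees but do not indicate large errors in practice. Theorem 1 concerns very small levels and gives no numerical cutoff for $q$. Theorem 2 gives no numerical cutoff for $K$.
- **The threshold is established only under (W).** The boundary case $\lambda_K\to\lambda^*(q)$ is not decided.
- **The case without signals is not covered.** This is the Simes inequality for two-sided Gaussian tests, which remains open in general (X. Zhang, 2026).

## 6 Conclusion

For two-sided Gaussian tests, failure of the BH procedure does not require a large study, many signals or strong correlation. Fifty tests suffice at small levels, and one signal suffices at every level. For large weakly dependent studies containing a signal, the worst case changes from control to failure when the largest null eigenvalue crosses $\lambda^*(q)$, which is about 6 at conventional levels.
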